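\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\dw}{\partial_\omega}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[A short construction of response solutions]
{A short construction of response solutions for strongly damped wave equations}
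\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Calleja, Celletti, Corsi and de la Llave states that, for four
singularly perturbed wave equations with quasi-periodic forcing, an approximate
response solution can be corrected to a true one, analytic in the parameter
$\ep$ on a complex domain. We give a short proof, with one fixed point argument
for all the models. The linear estimates come from two real components of a
single complex number, and the contraction property comes from Cauchy's
inequality.

We also treat the case, not covered by the original argument, in which the
damping does not commute with the linearized force. Examples show that the
original statement has to be amended in that case, and at two points concerning
the large stiffness models.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A wave equation with a friction of size $1/\ep$ and a quasi-periodic forcing is
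expected to have a \emph{response solution}, that is, a quasi-periodic solution
with the frequency of the forcing. The limit $\ep\to0$ is singular, and the
natural domains of analyticity in $\ep$ have the origin on their boundary.

For ODE's, such solutions were obtained in \cite{GBD05,GBD06} by resumming
divergent series. In \cite{CCL13} the resummation was replaced by a contraction
around a truncated series, and \cite{CCCL} carried that method over to four
PDE's, called models A, A', B, B'. For ODE's, the domain of analyticity was
enlarged in \cite{CFG13}, and the arithmetic conditions on the frequency were
removed in \cite{GV17,GMV19}. The later work closest to ours is \cite{WL20},
which applies a direct contraction argument to systems of ODE's and to a
Boussinesq equation. It needs no approximate solution, but its analytic results
assume a small forcing and give no expansion. It therefore does not contain the
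theorem of \cite{CCCL}, for which we know of no proof other than the original.

That proof bounds the eigenvalues of the linear part by separating low from high
spatial modes, several ranges of the time frequency, and several arcs of the
boundary of an annular region in $\ep$. A contraction is then set up on each
such region, and the argument is adapted model by model. We keep from
\cite{CCL13,CCCL} the plan of correcting an approximate solution, and the
function spaces. The rest is replaced by two steps.
\begin{enumerate}
\item[a)] For the damped models an eigenvalue has the form
$z=\lambda-\tau^2+ia\tau/\ep$, with $\lambda,\tau,a$ real. The damping term
drops out of $\Re(\ep z)$, and all the other terms drop out of $\Im z$. This
gives $|z|\ge c\cos(\arg\ep)$ for all modes and all small $\ep$ with $\Re\ep>0$.
\item[b)] We write the increment of the non-linearity as a potential and put it
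into the linear operator. The resulting map sends a ball holomorphically into a
ball three times smaller, so it is a contraction.
\end{enumerate}

For real $\ep$ and a single ODE, the bound in a) is essentially
\cite[Lemma 2.2]{CFG14}; for complex $\ep$, compare the case analysis in
\cite[Lemma 3.1]{CFG13}. Both devices in b) are classical: the first is
linearization by secants, and the second is the elementary case of the theorem
of Earle and Hamilton \cite{EH70}. We also use the standard bound of an inverse
by the numerical range \cite{Kato}, and Gelfand's proof of Wiener's lemma
\cite[Chapter 11]{Rudin}.

\subsection{Outline of the results}

Our subject is Theorem 9 of \cite{CCCL}, the first theorem of its Section 4.2.
All references to \cite{CCCL} are to the arXiv version of January 2015, and no
result of that paper is used. As in that theorem, the approximate solution is
part of the data. We keep two hypotheses which \cite{CCCL} makes outside the
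statement: the non-linearity preserves the function space (Section 2.2 there),
and for model B one works in a small ball (Sections 5.1 and 7.2 there).

Theorem~\ref{thm:main} below gives the conclusions of that theorem, for all
three boundary conditions, with three amendments. Section~\ref{sec:optimal}
shows that the unamended statement is false at each of these points.
\begin{itemize}
\item For model A', the proof in \cite{CCCL} diagonalizes the damping and the
linearized force together, which requires the potential $q=h'(c_0)$ to be
constant. In that case we prove the full statement. For other $q$ we obtain the
full domain if the order of the approximate solution is high enough, and
otherwise a smaller domain, still tangent to the imaginary axis.
\item For model B', $|\ep|$ must be small, although the domain written in
\cite{CCCL} is unbounded.
\item For models B, B', the domain includes two real segments. There the
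dependence on $\ep$ is continuous, but in general not analytic.
\end{itemize}

The proof is in Section~\ref{sec:proof}. Section~\ref{sec:Aprime} is needed only
for model A' with non-constant $q$. The properties of the spaces are proved in
Appendix~\ref{app}.

\section{The models and the standing assumptions}\label{sec:models}

In this section we fix the equations, the spaces and the hypotheses.

\subsection{The four equations}

Let $\cD$ be a compact manifold without boundary or a smooth bounded domain, of
dimension $\ell$. Let $-\Delta$ be a second order elliptic operator with smooth
real coefficients, self-adjoint in $L^2(\cD)$, with Dirichlet or Neumann
conditions if there is a boundary. Fix $\omega\in\RR^d$ and put
$\dw=\omega\cdot\nabla_\theta$. We write $h(u)$ for the function
$h(u(\theta,x),x)$, and $h'$ for the derivative of $h$ in its first argument.

A response solution is a function $u(\omega t,x)$, where $u(\theta,x)$ is defined
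for $\theta\in\TT^d=(\RR/\ZZ)^d$ and solves
\begin{equation}\label{eq}
\cF_\ep(u)\equiv P_\ep u+H_\ep(u)-f=0 .
\end{equation}
The four models, and a potential $q(x)$ attached to each, are
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
\text{model}&P_\ep&H_\ep(u)&q\\ \hline
\text{A}&\dw^2+\ep^{-1}\dw-\Delta&h(u)&h'(c_0)\\
\text{A'}&\dw^2+\ep^{-1}\dw\Delta-\Delta&h(u)&h'(c_0)\\
\text{B}&\ep^2\dw^2+\dw-\Delta&h(u)&h'(0)\\
\text{B'}&\ep^2\dw^2+\dw-\Delta&\ep h(u)&0
\end{array}
\]
Here $c_0(x)$ is a given solution of $-\Delta c_0+h(c_0)=\langle f\rangle$, and
$\langle f\rangle$ is the average of $f$ in $\theta$. We set
\[
\cL=-\Delta+q,\qquad N_\ep=P_\ep+q .
\]
Equations are read one Fourier coefficient in $\theta$ at a time. On the
coefficient of index $k$, the operator $\dw$ acts as $i\tau$, where
$\tau=2\pi\omega\cdot k$.

\subsection{Regularity}

Fix $\rho>0$ and even integers $j>d$, $m>\ell/2$. For $0\le s\le m$, let $Z_s$ be
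the Hilbert space of series $u=\sum_{k\in\ZZ^d}u_k(x)e^{2\pi ik\cdot\theta}$ with
\[
\|u\|_s^2=\sum_k\nu_k^2\|u_k\|_{H^s(\cD)}^2<\infty,\qquad
\nu_k^2=(1+|k|)^{2j}\int_{[-\rho,\rho]^d}e^{4\pi k\cdot y}\,dy ,
\]
where $|k|=\sum_i|k_i|$. These functions are analytic in $\theta$ inside the
strip $\TT^d_\rho=\{|\Im\theta_i|\le\rho,\ 1\le i\le d\}$. We write $\|\cdot\|$
for $\|\cdot\|_m$. The letters $c,C$ denote positive constants independent of
$\ep$.

\begin{itemize}
\item[{\bf R}] The function $h(z,x)$ is continuous on $\cB\times\overline\cD$,
where $\cB\subset\CC$ is open. It is holomorphic in $z$, and $C^m$ in $x$ with
derivatives bounded on $\cD$, locally uniformly in $z$.
\end{itemize}

\begin{lemma}\label{lem:spaces}
\begin{enumerate}
\item[(i)] $Z_m$ embeds in $C(\TT^d_\rho\times\overline\cD)$, and
$\|bu\|_s\le C\|b\|\,\|u\|_s$ for $0\le s\le m$.
\item[(ii)] Let $\cO\subset Z_m$ be the open set of functions with range in
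$\cB$. Under {\bf R}, the maps $u\mapsto h(u)$ and $u\mapsto h'(u)$ are
holomorphic from $\cO$ to $Z_m$, and the derivative of the first is
$w\mapsto h'(u)w$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app}. It is understood that $c_0\in\cO$ for models
A, A', and that $0\in\cB$ for model B. Thus $q\in H^m(\cD)$.

We shall use the following criterion \cite[Chapter III]{HP57}: a locally bounded
map from an open subset of a complex Banach space to a Hilbert space is
holomorphic if its compositions with a separating family of bounded linear
functionals are holomorphic. We call it the \emph{weak criterion}.

\subsection{Positivity and boundary conditions}

The next assumption restates {\bf H1}--{\bf H2} and {\bf H1'}--{\bf H2'} of
\cite{CCCL}.
\begin{itemize}
\item[{\bf S}] The potential $q$ is real, and $\cL\ge\mu$ for some
$\mu\in(0,1]$. For model A', also $-\Delta\ge\mu$.
\end{itemize}
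Let $\Phi_n$ be an orthonormal basis of eigenfunctions of $\cL$, with eigenvalues
$\lambda_n$. Elliptic regularity \cite[Chapter 5]{Taylor} gives
$\|\varphi\|_{H^{s+2}}\le C(\|\Delta\varphi\|_{H^s}+\|\varphi\|_{L^2})$ for
$\varphi\in\Dom\Delta$. Multiplication by $q$ is bounded on $H^s$ for $s\le m$.
By induction, $\|\cL^{s/2}\varphi\|_{L^2}$ is therefore equivalent to
$\|\varphi\|_{H^s}$ on $\Dom\cL^{s/2}$, for $s=0,2,\dots,m$. Hence
\[
X_s=\{u\in Z_s:\ u_k\in\Dom\cL^{s/2}\text{ for all }k\}
\]
is closed in $Z_s$. Writing $u_k=\sum_nu_{k,n}\Phi_n$, we have
\begin{equation}\label{norm}
\|u\|_s^2\asymp\sum_{k,n}\nu_k^2\lambda_n^s|u_{k,n}|^2\qquad(u\in X_s).
\end{equation}
So $X\equiv X_m$ is the space $\mathcal A_{\rho,j,m}$ of
\cite[Appendix A.1]{CCCL}. The last assumption is the requirement of
\cite[Section 2.2]{CCCL} that the non-linearity respect this space.
\begin{itemize}
\item[{\bf I}] If $u\in X\cap\cO$, then $h(u)\in X$.
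\end{itemize}

Let $\cM=\{b\in Z_m:\ bX\subset X\}$, a closed subspace of $Z_m$.
Differentiating {\bf I} shows that $h'(u)\in\cM$ for $u\in X\cap\cO$. Since $X$
is dense in $X_s$, multiplication by $b\in\cM$ maps each $X_s$ to itself, with
norm at most $C\|b\|$.

\begin{remark}
Assumption {\bf I} is automatic if there is no boundary. For $m=2$ it follows from
the conditions {\bf BCD}, {\bf BCN} of \cite{CCCL}, namely $h(0,x)=0$ in the
Dirichlet case and $n\cdot\nabla_xh=0$ on $\partial\cD$ in the Neumann case. For
larger $m$ it has to be listed separately: on $(0,\pi)$, the function $\sin^2x$
is not in the domain of the square of the Dirichlet Laplacian.
\end{remark}

\section{Statement of the results}\label{sec:statement}

\subsection{Approximate solutions}

\begin{definition}\label{def:approx}
An \emph{approximate solution of order $M$} is a polynomial $v_\ep$ in $\ep$,
with coefficients in $X$ and $v_0\in\cO$, such that for small $\ep\ne0$
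\[
\cF_\ep(v_\ep)\in X,\qquad\|\cF_\ep(v_\ep)\|\le C|\ep|^{M+1}.
\]
For models A, A' we require $v_0=c_0$.
\end{definition}

The residual $\cF_\ep(v_\ep)$ is then holomorphic near $0$. Indeed, $P_\ep v_\ep$
is a Laurent polynomial whose values, and hence whose coefficients, lie in $X$,
and the singularity of the residual at $0$ is removable. Note also that
$q\in\cM$ in all the models.

In \cite{CCCL} the degree of $v_\ep$ is $M\ge2$. For models A, A', the Lindstedt
polynomial of degree $M$ constructed there has residual $O(\ep^{M+1})$ once the
equation is multiplied by $\ep$, so its order in our sense is $M-1$. We allow any
degree and any $M\ge1$, which covers both conventions.

\subsection{Main result}

Define a set of parameters $\Sigma$ and a weight $\gamma=\gamma(\ep)\in(0,1]$ by
\[
\begin{array}{lll}
\Sigma=\{\Re\ep>0,\ |\ep|<1\},&\gamma=\Re\ep/|\ep|&\text{for models A, A'},\\[2pt]
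\Sigma=\{\Re(\ep^2)\le0\}\cup[-1,1],\quad&\gamma=1&\text{for models B, B'}.
\end{array}
\]
Put $p=0$, except for model A' with non-constant $q$, where $p=m/2$.

\begin{theorem}\label{thm:main}
Assume {\bf R}, {\bf S}, {\bf I}. Let $f\in X$, and let $v_\ep$ be an approximate
solution of order $M\ge1$. For model B assume $\|v_0\|\le r_0$, where $r_0>0$ is
a constant independent of $f$ and $v_\ep$.

{\rm(a)} There is $r>0$ such that \eqref{eq} has a solution $u_\ep\in X$ for
every $\ep$ in
\[
\Omega=\{\ep\in\Sigma:\ |\ep|<r\gamma^{\kappa}\},\qquad
\kappa=\max\Big\{1,\frac{p+2}{M+1}\Big\}.
\]
The map $\ep\mapsto u_\ep$ is continuous on $\Omega$ and holomorphic in its
interior. As $\ep\to0$ in $\Omega$,
\begin{equation}\label{asym}
\|u_\ep-v_\ep\|\le C|\ep|^{M+1}\gamma^{-1-p}.
\end{equation}

{\rm(b)} For model B, the same conclusions hold on any set $\Omega\subset\Sigma$
on which $\|N_\ep^{-1}(f-h(0))\|\le r_0/2$. In particular, they hold on all of
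$\Sigma$ if $f-h(0)$ is small.
\end{theorem}

\begin{remark}[Models A, A']\label{rem:A}
We have $\kappa=1$ whenever $M\ge p+1$, hence always if $p=0$. Then $\Omega$ is
the disk $|\ep|^2<r\Re\ep$. The domain $\Omega_B$ of \cite{CCCL} consists of the
points $\ep=\xi+i\eta$ with $\xi>B\eta^2$ and $|\ep|<2\sigma$, for $B$ large and
$\sigma$ small. These satisfy $|\ep|^2<(2\sigma+1/B)\xi$, so $\Omega_B$ lies in
the disk. For $p=0$, \eqref{asym} gives $u_\ep-v_\ep=O(\ep^M)$ on the whole disk,
which is the bound of \cite[Section 6.3]{CCCL}. For every $p$, it gives
$O(\ep^{M+1})$ in each sector $|\arg\ep|\le\phi<\pi/2$.
\end{remark}

\begin{remark}[Models B, B']
The domain of \cite{CCCL} is
\[
\Omega_\delta=\{\Re(-\ep^2)\ge\delta\}\cup\{\ep\in\RR:\ \delta<|\ep|<2\delta\},
\]
which lies in $\Sigma$ for $\delta\le1/2$. A smallness condition as in (b) is
necessary for a solution in a small ball, which is where \cite{CCCL} seeks it.
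Indeed, such a solution satisfies $N_\ep^{-1}(f-h(0))=u+O(\|u\|^2)$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first invert $N_\ep$ plus a small potential, and then solve \eqref{eq}.

\subsection{Bounds on the linear operator}

\begin{lemma}\label{lem:scalar}
Let $\Re\ep>0$, $|\ep|\le1$ and $\gamma=\Re\ep/|\ep|$. Let $\lambda,a,\tau$ be
real, with $\lambda\ge\mu$. Then $z=\lambda-\tau^2+ia\tau/\ep$ satisfies
\begin{equation}\label{scalar}
|z|\ \ge\ \gamma\max\{\lambda-\tau^2,\ |a\tau/\ep|\}\ \ge\
\tfrac12\mu\gamma\min\{\lambda,|a|\}.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows from
\[
\Re(\ep z)=\gamma|\ep|(\lambda-\tau^2),\qquad\Im z=\gamma a\tau/|\ep| .
\]
For the second, either $|\tau|\ge\mu/2$ or $\lambda-\tau^2\ge\lambda/2$.
\end{proof}

\begin{proposition}\label{prop:linear}
There are $\alpha,K>0$ with the following property. If $\ep\in\Sigma$, $g\in X$,
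$b\in\cM$ and $\|b\|\le\alpha\gamma$, then $(N_\ep+b)u=g$ has a unique solution
$u\in X$, and
\[
\|u\|\le K\gamma^{-1-p}\|g\| .
\]
The solution is continuous in $(\ep,b,g)$ and holomorphic in $(b,g)$. It is
holomorphic in all three variables when $\ep$ is interior to $\Sigma$.
\end{proposition}

\begin{proof}[Proof for $p=0$]
The operator $N_\ep$ is diagonal in the basis $e^{2\pi ik\cdot\theta}\Phi_n$, and
we claim that its eigenvalues satisfy $|z|\ge\mu^2\gamma/2$. For models A, A'
this is Lemma~\ref{lem:scalar} with $\lambda=\lambda_n$, and with $a=1$ or
$a=q-\lambda_n\le-\mu$ respectively. For models B, B' we have
$z=\lambda_n-\ep^2\tau^2+i\tau$. If $\Re(\ep^2)\le0$, then $\Re z\ge\mu$. If
$\ep\in[-1,1]$, then $|z|\ge\max\{\lambda_n-\tau^2,|\tau|\}\ge\mu/2$.

By \eqref{norm}, $N_\ep^{-1}$ has norm at most $C/\gamma$ on $X$. The map
$(\ep,g)\mapsto N_\ep^{-1}g$ is continuous by dominated convergence, and it is
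holomorphic for interior $\ep$ by the weak criterion. Choose $\alpha$ so that
$N_\ep^{-1}b$ has norm at most $1/2$. Then the unique solution is
\begin{equation}\label{neumann}
u=\sum_{n\ge0}(-N_\ep^{-1}b)^nN_\ep^{-1}g,\qquad\|u\|\le2\|N_\ep^{-1}g\| .
\end{equation}
The series converges locally uniformly, which gives the stated dependence.
\end{proof}

The case $p=m/2$ is proved in Section~\ref{sec:Aprime}.

\subsection{The fixed point}

Given $v_\ep\in X\cap\cO$, put $E_\ep=\cF_\ep(v_\ep)$. If $w\in X$ and the segment
from $v_\ep$ to $v_\ep+w$ lies in $\cO$, then
\begin{equation}\label{secant}
\begin{gathered}
\cF_\ep(v_\ep+w)=E_\ep+\big(N_\ep+b_\ep(w)\big)w,\\
b_\ep(w)=\int_0^1\big(H_\ep'(v_\ep+tw)-q\big)\,dt\in\cM .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:fixed}
Let $\Omega\subset\Sigma$ and $r>0$. Let $v_\ep$ and $E_\ep$ be holomorphic near
$\Omega$, with values in $X$. Suppose that, for every $\ep\in\Omega$,
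\begin{enumerate}
\item[(i)] $v_\ep+w\in\cO$ and $\|H_\ep'(v_\ep+w)-q\|\le\alpha\gamma$ for all
$w\in X$ with $\|w\|<3r\gamma$;
\item[(ii)] $\|(N_\ep+b)^{-1}E_\ep\|\le r\gamma$ for all $b\in\cM$ with
$\|b\|\le\alpha\gamma$.
\end{enumerate}
Then \eqref{eq} has a solution $u_\ep\in X$ with $\|u_\ep-v_\ep\|\le r\gamma$,
which is continuous on $\Omega$ and holomorphic in its interior.
\end{lemma}

\begin{proof}
By (i) and Proposition~\ref{prop:linear}, the map
\[
T_\ep(w)=-\big(N_\ep+b_\ep(w)\big)^{-1}E_\ep
\]
is holomorphic on $\|w\|<3r\gamma$. By (ii), it is bounded there by $r\gamma$.
On the ball $\|w\|\le r\gamma$, Cauchy's inequality gives
$\|DT_\ep\|\le r\gamma/(2r\gamma)=1/2$. So $T_\ep$ is a contraction of this ball.
If $w_\ep$ is its fixed point, then $v_\ep+w_\ep$ solves \eqref{eq}, by
\eqref{secant}. The iterates $T_\ep^n(0)$ are continuous on $\Omega$, holomorphic
in its interior, and within $2^{-n}r$ of $w_\ep$. Both properties pass to the
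limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For model B, fix $r_0$ so that $u\in\cO$ and $\|h'(u)-q\|\le\alpha/2$ whenever
$\|u\|<3r_0$.

(a) The map $(\ep,w)\mapsto H_\ep'(v_\ep+w)-q$ is holomorphic near $(0,0)$. At
that point it vanishes for models A, A', B', and it has norm at most $\alpha/2$
for model B, where $\gamma=1$. Let $r\le1$ be small, $\ep\in\Omega$,
$\|w\|<3r\gamma$ and $\|b\|\le\alpha\gamma$. The definition of $\Omega$ gives
$|\ep|\le r\gamma$ and $|\ep|^{M+1}\le r^2\gamma^{p+2}$. Hence, with $C$
independent of $r$,
\begin{gather*}
\|H_\ep'(v_\ep+w)-q\|\le\tfrac12\alpha\gamma+C(|\ep|+\|w\|)
\le(\tfrac12\alpha+4Cr)\gamma,\\
\|(N_\ep+b)^{-1}E_\ep\|\le C|\ep|^{M+1}\gamma^{-1-p}\le Cr^2\gamma .
\end{gather*}
So Lemma~\ref{lem:fixed} applies for small $r$. The second line, with
$b=b_\ep(u_\ep-v_\ep)$, gives \eqref{asym}.

(b) Apply Lemma~\ref{lem:fixed} with $r=r_0$ and with $0$ in place of $v_\ep$.
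The residual is $h(0)-f$. Condition (i) holds by the choice of $r_0$, and (ii) by
\eqref{neumann}. For small $\ep$, both $u_\ep$ and the given $v_\ep$ lie in the
ball $\|u\|<3r_0$. So \eqref{secant} and Proposition~\ref{prop:linear} again give
\eqref{asym}. The last assertion holds because $\|N_\ep^{-1}\|\le K$ on $\Sigma$.
\end{proof}

\section{Modifications for model A' with a non-constant potential}
\label{sec:Aprime}

Here $\cL$ and $\Delta$ do not commute. Lemma~\ref{lem:scalar} still applies,
with Rayleigh quotients in place of eigenvalues.

\begin{proof}[Proof of Proposition~\ref{prop:linear} for $p=m/2$]
On the $k$-th Fourier coefficient, $N_\ep$ acts as
$N^{(k)}=\cL-\tau^2+i\tau\ep^{-1}\Delta$. For $\varphi\in\Dom\cL$ of unit $L^2$
norm, $\langle N^{(k)}\varphi,\varphi\rangle$ is the number $z$ of
Lemma~\ref{lem:scalar}, with $\lambda=\langle\cL\varphi,\varphi\rangle\ge\mu$ and
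$a=\langle\Delta\varphi,\varphi\rangle\le-\mu$. Hence
$\|N^{(k)}\varphi\|_{L^2}\ge\mu^2\gamma/2$.

Since $\Delta=q-\cL$, the operator $N^{(k)}\cL^{-1}$ is a compact perturbation of
the non-zero scalar $1-i\tau/\ep$. By the Fredholm alternative, $N^{(k)}$ is
invertible, and its inverse is holomorphic in $\ep$. Thus $N_\ep^{-1}$ has norm at
most $C/\gamma$ on $X_0$. For small $\alpha$, the series \eqref{neumann} gives a
unique solution $u\in X_0$, holomorphic in $(\ep,b,g)$, with
\begin{equation}\label{low}
\|u\|_0\le C\gamma^{-1}\|g\|_0 .
\end{equation}

To gain regularity, write $N_\ep=\widetilde N_\ep+\ep^{-1}\dw q$, where
$\widetilde N_\ep=\dw^2-\ep^{-1}\dw\cL+\cL$. Then
\begin{equation}\label{boot}
u=\widetilde N_\ep^{-1}(g-bu)-\ep^{-1}\dw\widetilde N_\ep^{-1}(qu).
\end{equation}
The operator $\widetilde N_\ep$ is diagonal. By \eqref{scalar} with
$a=-\lambda_n$, its eigenvalues satisfy
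$|z|\ge\gamma\lambda_n\max\{\mu/2,|\tau/\ep|\}$. So both $\widetilde N_\ep^{-1}$
and $\ep^{-1}\dw\widetilde N_\ep^{-1}$ map $X_s$ to $X_{s+2}$, with norm at most
$C/\gamma$. Therefore $u\in X_{s+2}$ and
\[
\|u\|_{s+2}\le C\gamma^{-1}(\|g\|_s+\|u\|_s),\qquad s=0,2,\dots,m-2 .
\]
With \eqref{low}, this gives $\|u\|\le K\gamma^{-1-m/2}\|g\|$. The weak criterion
then shows that $u$ is holomorphic with values in $X$.
\end{proof}

If the error is measured in a weaker norm, the order needed for the whole disk
depends only on the dimension.

\begin{cor}\label{cor:disk}
In Theorem~\ref{thm:main} for model A', suppose that $\ell<4(M-1)$; for instance,
$\ell\le3$ and $M\ge2$. Then \eqref{eq} has a solution $u_\ep\in X$, holomorphic
on a disk $|\ep|^2<r\Re\ep$, with $\|u_\ep-v_\ep\|_0\le C|\ep|^M$.
\end{cor}

\begin{proof}
By density and Lemma~\ref{lem:spaces}, {\bf I} holds with $X_s$ in place of $X$
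for every even $s\in(\ell/2,m]$. Apply Theorem~\ref{thm:main} with
$s=\min\{m,2M-2\}$ in place of $m$. Then $\kappa=1$, so we get a solution on a
disk, holomorphic with values in $X_s$. It satisfies \eqref{boot} with
$f-h(u)+qu$ in place of $g-bu$. That identity raises $s$ by two at a time up to
$m$, and preserves holomorphy. The estimate follows from \eqref{secant} and
\eqref{low}.
\end{proof}

\section{Necessity of the amendments}\label{sec:optimal}

This section justifies the three amendments listed in the introduction. It plays
no part in the proof.

\subsection{Model A'}

For non-constant $q$, the order of the approximate solution must grow linearly
with $m$, even for a linear equation.

\begin{proposition}
Let $M\ge1$ and $m\ge3M+6$. There are real data for model A' satisfying all the
hypotheses of Theorem~\ref{thm:main}, and a sequence $\ep_n\to0$ which eventually
lies in every $\Omega_B$, such that any solutions $u_{\ep_n}\in X$ satisfy
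$\|u_{\ep_n}-v_{\ep_n}\|\to\infty$.
\end{proposition}

\begin{proof}
Take $\cD=(-1,1)$ and $\Delta=\partial_x^2$ with Dirichlet conditions. Choose real
$q,\chi\in C_c^\infty(\cD)$ with $|q|\le1$, and with $q(x)=x$ and $\chi(x)=1$ near
$0$. Let $h(u)=qu$ and $c_0=0$. Then {\bf R} and {\bf I} hold, and so does
{\bf S} with $\mu=1$, because $-\Delta\ge\pi^2/4$.

Let $\omega\in\RR^2$ have rationally independent components. Choose distinct
$k_n$ such that $\tau_n=2\pi\omega\cdot k_n\in(0,2^{-n}]$, for $n\ge1$. The
operators $J_n=-i\tau_n\Delta(\cL-\tau_n^2)^{-1}$ are uniformly bounded on
$\Dom\cL^{m/2}$, and $N^{(k_n)}=(1-J_n/\ep)(\cL-\tau_n^2)$. With
$a_n=1/(n\nu_{k_n})$, put
\[
f_{k_n}=a_nJ_n^{M+1}\chi,\qquad
(v_\ep)_{k_n}=-a_n(\cL-\tau_n^2)^{-1}\sum_{l=0}^M\ep^{l+1}J_n^{M-l}\chi .
\]
At $-k_n$ use the same formulas with $-J_n$, and set all other coefficients to
zero. Then $f$ and the coefficients of $v_\ep$ are real and lie in $X$. The sum
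telescopes, and $\cF_\ep(v_\ep)$ has coefficients $-\ep^{M+1}a_n\chi$ at
$\pm k_n$. So $v_\ep$ is an approximate solution of order $M$. It is the
Lindstedt polynomial of degree $M+1$.

Define $\ep_n$ by $1/\ep_n=n-i/\tau_n$. Then $\Re\ep_n>n(\Im\ep_n)^2$ and
$\tau_n/2\le|\ep_n|\le\tau_n$. At $\ep=\ep_n$ we have
$N^{(k_n)}=\beta\partial_x^2+q-\tau_n^2$, where $\beta=in\tau_n$. The $k_n$-th
coefficient of $u_{\ep_n}-v_{\ep_n}$ is $\ep_n^{M+1}a_ny$, where
$N^{(k_n)}y=\chi$. For large $n$, near $x_0=\tau_n^2$ this equation reads
\[
\beta y''+(x-x_0)y=1 .
\]
Thus $y''(x_0)=1/\beta$. Differentiating $l\ge1$ times gives
$y^{(l+2)}(x_0)=-l\,y^{(l-1)}(x_0)/\beta$. Hence
$|y^{(3M+5)}(x_0)|\ge|\beta|^{-M-2}$. Since $H^m$ embeds in $C^{3M+5}$,
\[
\|u_{\ep_n}-v_{\ep_n}\|\ge c\,\tau_n^{M+1}n^{-1}(n\tau_n)^{-M-2}
\ge c\,2^nn^{-M-3}\to\infty .\qedhere
\]
\end{proof}

For non-constant $q$, we have not found the exact threshold between $m\le2M-2$
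and $m\ge3M+6$. Nor do we decide whether existence alone holds on all of
$\Omega_B$ when $\ell\ge4(M-1)$.

\subsection{Large $\ep$ in model B'}

Take $\Delta=\partial_x^2-1$ on the circle, $f=0$, and $h\equiv1$ on the unit disk
$\cB$. Then $v_\ep=-\ep$ is an approximate solution of every order. Since $N_\ep$
is injective for $\ep\in\Sigma$, it is the only candidate for a solution, and it
leaves $\cB$ when $|\ep|\ge1$. Every $\Omega_\delta$ contains such points.

\subsection{Real $\ep$ in models B, B'}

Take $h=0$, $d=1$, $2\pi\omega=1$, and $\Delta=\partial_x^2$ on $(0,\pi)$ with
Dirichlet conditions. Let the coefficients $f_{k,n}$ be all non-zero and decay
faster than any exponential, so that approximate solutions of every order exist.
The equation reads $(n^2-\ep^2k^2+ik)u_{k,n}=f_{k,n}$. It has no solution at the
points $\ep=\pm\sqrt{n^2+ik}/k$, and these accumulate at every real number. So the
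solution has no holomorphic extension to a neighborhood of a real point.

\appendix

\section{Proof of Lemma~\ref{lem:spaces}}\label{app}

\subsection{Products}

For $m>\ell/2$, the space $H^m(\cD)$ is a Banach algebra embedded in
$C(\overline\cD)$ \cite[Chapter 4]{AF03}. Interpolation between $s=0$ and $s=m$
gives $\|\varphi\psi\|_{H^s}\le C\|\varphi\|_{H^m}\|\psi\|_{H^s}$.

From the definition of $\nu_k$,
\begin{gather*}
e^{4\pi\rho|k|}\le C(1+|k|)^{d-2j}\nu_k^2,\\
\nu_{k+l}\le2^j\big(e^{2\pi\rho|k|}\nu_l+e^{2\pi\rho|l|}\nu_k\big).
\end{gather*}
(In the second line, the first term suffices when $|k|\le|l|$.) Since $j>d$, the
first line and the Cauchy--Schwarz inequality give
$\sum_ke^{2\pi\rho|k|}\|u_k\|_{H^s}\le C\|u\|_s$. This proves the embedding. The
product estimate then follows from the second line and Young's inequality
$\ell^1*\ell^2\subset\ell^2$.

\subsection{Composition}

By (i), $Z_m$ is a commutative Banach algebra with unit. We show that each of its
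characters $\Psi$ is a point evaluation.

The smooth functions of $x$ in $\ker\Psi$ have a common zero
$x_*\in\overline\cD$. Otherwise, by compactness, some finite sum
$\sum_i\bar g_ig_i\in\ker\Psi$ would be positive, hence invertible. So
$\Psi(g)=g(x_*)$ for smooth $g(x)$. Next,
$\Psi(e^{2\pi ik\cdot\theta})=e^{2\pi ik\cdot\theta_*}$ for some
$\theta_*\in\CC^d$. These numbers are $O((1+|k|)^je^{2\pi\rho|k|})$, so
$\theta_*\in\TT^d_\rho$. By density, $\Psi$ is evaluation at $(\theta_*,x_*)$.

An element annihilated by no character is invertible
\cite[Theorem 11.5]{Rudin}. Hence $z-u$ is invertible in $Z_m$ whenever $z$ is
outside the range of $u$.

By {\bf R} and the weak criterion, applied to point evaluations,
$z\mapsto h(z,\cdot)$ is holomorphic from $\cB$ to $H^m(\cD)$. Given $u_*\in\cO$,
choose a cycle $\Gamma$ in $\cB$ which winds once around each point of the range
of $u_*$, and not around any point outside $\cB$. For $u$ near $u_*$, the integral
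\[
\frac1{2\pi i}\oint_\Gamma h(z,\cdot)\,(z-u)^{-1}\,dz
\]
is a holomorphic function of $u$ with values in $Z_m$. By Cauchy's formula at each
point $(\theta,x)$, it equals $h(u)$. The same argument applies to $h'$, and the
formula for the derivative follows by evaluating at points.\qed

\begin{thebibliography}{GMV19}

\bibitem[AF03]{AF03} R.~A. Adams and J.~J.~F. Fournier, \emph{Sobolev Spaces},
2nd ed., Academic Press, 2003.

\bibitem[CCCL]{CCCL} R.~C. Calleja, A.~Celletti, L.~Corsi and R.~de~la Llave,
Response solutions for quasi-periodically forced, dissipative wave equations,
arXiv:1501.05979 (2015); \emph{SIAM J. Math. Anal.} 49 (2017), 3161--3207.

\bibitem[CCL13]{CCL13} R.~C. Calleja, A.~Celletti and R.~de~la Llave,
Construction of response functions in forced strongly dissipative systems,
\emph{Discrete Contin. Dyn. Syst.} 33 (2013), 4411--4433.

\bibitem[CFG13]{CFG13} L.~Corsi, R.~Feola and G.~Gentile, Domains of analyticity
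for response solutions in strongly dissipative forced systems,
\emph{J. Math. Phys.} 54 (2013); arXiv:1210.3998.

\bibitem[CFG14]{CFG14} L.~Corsi, R.~Feola and G.~Gentile, Convergent series for
quasi-periodically forced strongly dissipative systems,
\emph{Commun. Contemp. Math.} 16 (2014); arXiv:1211.2125.

\bibitem[EH70]{EH70} C.~J. Earle and R.~S. Hamilton, A fixed point theorem for
holomorphic mappings, \emph{Proc. Sympos. Pure Math.} 16, Amer. Math. Soc., 1970,
61--65.

\bibitem[GBD05]{GBD05} G.~Gentile, M.~V. Bartuccelli and J.~H.~B. Deane,
Summation of divergent series and Borel summability for strongly dissipative
equations with periodic or quasi-periodic forcing terms,
\emph{J. Math. Phys.} 46 (2005); arXiv:math/0501500.

\bibitem[GBD06]{GBD06} G.~Gentile, M.~V. Bartuccelli and J.~H.~B. Deane,
Quasi-periodic attractors, Borel summability and the Bryuno condition for
strongly dissipative systems, \emph{J. Math. Phys.} 47 (2006);
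arXiv:math/0604162.

\bibitem[GMV19]{GMV19} G.~Gentile, A.~Mazzoccoli and F.~Vaia, Forced
quasi-periodic oscillations in strongly dissipative systems of any finite
dimension, \emph{Commun. Contemp. Math.} 21 (2019); arXiv:1710.01266.

\bibitem[GV17]{GV17} G.~Gentile and F.~Vaia, Response solutions for forced
systems with large dissipation and arbitrary frequency vectors,
\emph{J. Math. Phys.} 58 (2017); arXiv:1606.06878.

\bibitem[HP57]{HP57} E.~Hille and R.~S. Phillips, \emph{Functional Analysis and
Semi-groups}, Amer. Math. Soc., 1957.

\bibitem[Ka76]{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators},
2nd ed., Springer, 1976.

\bibitem[Ru91]{Rudin} W.~Rudin, \emph{Functional Analysis}, 2nd ed.,
McGraw-Hill, 1991.

\bibitem[Ta11]{Taylor} M.~E. Taylor, \emph{Partial Differential Equations I},
2nd ed., Springer, 2011.

\bibitem[WL20]{WL20} F.~Wang and R.~de~la Llave, Response solutions to
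quasi-periodically forced systems, even to possibly ill-posed PDEs, with strong
dissipation and any frequency vectors, \emph{SIAM J. Math. Anal.} 52 (2020);
arXiv:1907.02835.

\end{thebibliography}

\end{document}
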